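\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Leb}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}

\begin{document}
\title[Dimensions of typical $C^1$ iterated function systems]{Dimensions of typical $C^1$ iterated function systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Simon proved that, for almost every member of a family of $C^1$ iterated function systems satisfying their generalized transversality condition, the dimensions of the attractor and of a projected ergodic measure are determined by the singularity and Lyapunov dimensions. They verified the condition for translates of dominated triangular systems, conformal systems and their products. We give short proofs of both theorems in full generality. We also prove the upper bounds, which the original argument takes from a separate paper. The proofs use no variational principle and never differentiate the coding map.
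\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

This paper concerns iterated function systems (IFSs) whose maps are merely $C^1$, and need be neither affine nor conformal. Its purpose is to simplify the proofs of the two main theorems of Feng and Simon \cite{FS2}.

The model for these theorems is Falconer's formula \cite{Fa88} for the dimension of a self-affine set with typical translations. Solomyak \cite{So98} weakened its norm hypothesis, and Jordan, Pollicott and Simon \cite{JPS} obtained the version for ergodic measures. In the nonlinear case, upper bounds in terms of sub-additive pressure were found by Falconer \cite{Fa94} and Zhang \cite{Zh97}. Feng and Simon \cite{FS1} extended them to the upper box-counting dimension of every $C^1$ attractor and to the packing dimension of ergodic measures. In \cite{FS2} they showed that a transversality condition makes these bounds sharp for almost every parameter.

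Since then, B\'ar\'any and K\"aenm\"aki \cite{BK} have treated planar $C^2$ triangular systems with the opposite domination. Li, Pan, Tong and Xu \cite{LPTX} have treated generic planar $C^r$ systems, $r>1$, with strong separation. Wu \cite{Wu} has extended the box-counting bound to inhomogeneous attractors, following the scheme of \cite{FS1}. None of these works contains the theorems of \cite{FS2}, and we know of no earlier proof of them other than the original one.

We need some notation to state the theorems. Fix $\ell\ge2$ and let $\sigma$ be the left shift on $\Sigma=\{1,\dots,\ell\}^{\N}$. Write $\Sigma_n$ for the set of words of length $n$, $|I|$ for the length of a word $I$, and $[I]$ for its cylinder. For $x,y\in\Sigma$, let $x|n=x_1\dots x_n$, and let $x\wedge y$ be the longest common prefix of $x$ and $y$. Balls $B(\cdot,\cdot)$ are closed, and $\Leb_d$ is Lebesgue measure on $\R^d$.

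Let $S\subset\R^d$ be compact. A family $\F=\{f_i\}_{i=1}^\ell$ of maps $S\to S$ is a \emph{$C^1$ IFS} if, for some open $U\supset S$, the maps extend to $C^1$ diffeomorphisms $f_i:U\to f_i(U)\subset U$ with $\sup_{z\in U}\|D_zf_i\|<1$. Put $f_I=f_{i_1}\circ\dots\circ f_{i_n}$ for $I=i_1\dots i_n$. It is understood that $\diam f_I(S)\to0$ as $|I|\to\infty$. This is automatic if the maps are contractions of $S$, or if $S$ is connected (see Section~\ref{S-4}). The \emph{coding map} and the \emph{attractor} are
\[
\Pi x=\lim_{n\to\infty}f_{x|n}(z)\quad(z\in S),\qquad K=\Pi(\Sigma).
\]
The singular value function $\phi^s$, the singularity dimension $\dim_{\rm S}\F$ and the Lyapunov dimension $\dim_{{\rm L},\F}\mu$ are recalled in Section~\ref{S-2}.

Let $\F^t=\{f_i^t\}_{i=1}^\ell$, $t\in\Omega$, be $C^1$ IFSs on $S$, where $\Omega$ is a separable metric space. An index $t$ marks the objects attached to $\F^t$. We call the family \emph{continuous} if $(t,x)\mapsto\Pi^tx$ is continuous. In \cite{FS2} it is assumed that the $f_i^t$ have a common Lipschitz constant less than $1$ and that each $t\mapsto f_i^t(z)$ is continuous. Such a family is continuous in our sense, because $f^t_{x|n}(z)\to\Pi^tx$ uniformly. For a word $I$ and $r>0$, put
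\[
Z_I^t(r)=\inf_{z\in K^t}\ \min_{k=0,1,\dots,d}\ \frac{r^k}{\phi^k(D_zf_I^t)}.
\]

\begin{de}[\cite{FS2}]
Let $\eta$ be a locally finite Borel measure on $\Omega$. The \emph{generalized transversality condition} (GTC) holds with respect to $\eta$ if there is a function $\psi:(0,\delta_0)\to[0,\infty)$, with $\delta_0>0$ and $\psi(\delta)\to0$ as $\delta\to0$, such that
\begin{equation}\label{e-gtc}
\eta\{t\in B(t_0,\delta):|\Pi^tx-\Pi^ty|<r\}\le C(t_0,\delta)\,e^{|x\wedge y|\psi(\delta)}Z^{t_0}_{x\wedge y}(r)
\end{equation}
for all $t_0\in\Omega$, $\delta\in(0,\delta_0)$, $r>0$ and $x\ne y$ in $\Sigma$. Here $C(t_0,\delta)$ is finite and independent of $x,y,r$.
\end{de}

The first theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{FS2}}]\label{thm-A}
Let $(\F^t)_{t\in\Omega}$ be a continuous family of $C^1$ IFSs satisfying the GTC with respect to $\eta$.
\begin{itemize}
\item[(i)] Let $\mu$ be an ergodic $\sigma$-invariant probability measure. For $\eta$-a.e.~$t$, the measure $\Pi^t_*\mu$ is exact dimensional, of dimension $\min\{d,\dim_{{\rm L},\F^t}\mu\}$, and $\Pi^t_*\mu\ll\Leb_d$ if $\dim_{{\rm L},\F^t}\mu>d$.
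\item[(ii)] For $\eta$-a.e.~$t$, we have $\dim_HK^t=\dim_BK^t=\min\{d,\dim_{\rm S}\F^t\}$, and $\Leb_d(K^t)>0$ if $\dim_{\rm S}\F^t>d$.
\end{itemize}
\end{thm}

The second theorem supplies families to which the first applies.

\begin{de}
A $C^1$ IFS on $S$ is \emph{dominated lower triangular} if every $D_zf_i$, $z\in S$, is lower triangular, with diagonal entries whose moduli are non-increasing from top to bottom. It is \emph{conformal} if every such $D_zf_i$ is a multiple of an orthogonal matrix. The \emph{direct product} of IFSs $\{f_{i,j}\}_{i=1}^\ell$ on $S_j$, $1\le j\le m$, is the IFS $\{f_{i,1}\times\dots\times f_{i,m}\}_{i=1}^\ell$ on $S_1\times\dots\times S_m$.
\end{de}

Write $\rho_i=\max_{z\in S}\|D_zf_i\|$ and consider the condition
\begin{equation}\label{e-norm}
\rho_i+\rho_j<1\quad\text{whenever }i\ne j.
\end{equation}

\begin{thm}[{\cite[Theorem 1.6]{FS2}}]\label{thm-B}
Let $\F=\{f_i\}_{i=1}^\ell$ be a $C^1$ IFS on $S$ with $f_i(S)\subset\interior S$ for all $i$. Assume one of the following:
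\begin{itemize}
\item[(i)] $S$ is convex, $\F$ is dominated lower triangular, and \eqref{e-norm} holds;
\item[(ii)] $S$ is connected, $\F$ is conformal, and \eqref{e-norm} holds;
\item[(iii)] $\F$ is a direct product of $C^1$ IFSs, each of type {\rm(i)} or {\rm(ii)}.
\end{itemize}
Then for some $r_0>0$ the systems
\[
\F^t=\{f_i+t_i\}_{i=1}^\ell,\qquad t=(t_1,\dots,t_\ell)\in\Delta:=\{t\in(\R^d)^\ell:|t|<r_0\},
\]
form a continuous family satisfying the GTC with respect to $\Leb_{\ell d}$ on $\Delta$. Hence Theorem~\ref{thm-A} applies to them.
\end{thm}

The original proof has four parts. We indicate what replaces each of them, and which ideas are borrowed.

\emph{Upper bounds.} These are quoted in \cite{FS2} from \cite{FS1}. There sets and measures are treated separately, the former by means of stopping times and the additive pressures of iterated systems. We obtain both bounds from one induction on the scale. Its local covering step is due to Douady and Oesterl\'e \cite{DO} and is also the starting point of \cite{Zh97,FS1,Wu}. What shortens the argument is to sort points by the rounded logarithms of two quantities attached to the $N$-th iterate. This costs only a factor $O(N^2)$.

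\emph{Lower bounds.} We use the first moment method, as in \cite{Fa88,JPS,FS2}, and the approach of Peres and Solomyak \cite{PS} to absolute continuity. Keeping one point of $\Sigma$ fixed (compare \cite{FLM} in the affine case), we get both conclusions from a single inequality. As in \cite{Fa88}, the measure used for the attractor need not be invariant, so equilibrium measures are not required.

\emph{Transversality.} In \cite{FS2} the coding map is differentiated in $t$, and a nonlinear change of variables is made. We instead exhibit $d$-planes on which $\Pi^tx-\Pi^ty$ obeys a lower Lipschitz bound. They are defined by the weights $1-\rho_i$, which occur in an averaging argument attributed in \cite{FS2} to Solomyak. Displacement bounds have been used in place of derivatives for self-similar sets; see \cite{KT}.

\emph{Distortion.} The three cases of Theorem~\ref{thm-B} occupy three sections of \cite{FS2}, and the triangular case rests on entrywise estimates for long matrix products and their inverses. We replace all this by a bound for the norm of one operator $X\mapsto TXR^{-1}$. The norm comes from the classical diagonal rescaling of triangular matrices \cite[Lemma 5.6.10]{HJ}.

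Section~\ref{S-2} lists the standard facts that we use. Theorem~\ref{thm-A} is proved in Section~\ref{S-3}. Section~\ref{S-4} contains two estimates for translational families, and Section~\ref{S-5} deduces Theorem~\ref{thm-B} from them. No result of \cite{FS1} or \cite{FS2} is assumed.

\section{Preliminaries}\label{S-2}

\subsection{Singularity dimension and Lyapunov dimension}
Let $\alpha_1(T)\ge\dots\ge\alpha_d(T)$ be the singular values of an invertible $d\times d$ matrix $T$. For $0\le s<d$ and $k=\lfloor s\rfloor$, put
\[
\phi^s(T)=\alpha_1(T)\cdots\alpha_k(T)\,\alpha_{k+1}(T)^{s-k}.
\]
For $s\ge d$, put $\phi^s(T)=|\det T|^{s/d}$. Then $\phi^s(TT')\le\phi^s(T)\phi^s(T')$; see \cite{Fa88}. Given a $C^1$ IFS $\F$, write
\[
A_n(x)=D_{\Pi\sigma^nx}f_{x|n},\qquad \varphi^s(I)=\max_{z\in K}\phi^s(D_zf_I).
\]
Thus $\phi^s(A_n(x))\le\varphi^s(x|n)\le1$, and $\varphi^s(IJ)\le\varphi^s(I)\varphi^s(J)$ by the chain rule. For an ergodic $\sigma$-invariant probability measure $\mu$ with entropy $h_\mu(\sigma)$, define
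\begin{align*}
P(s)&=\lim_{n\to\infty}\frac1n\log\sum_{I\in\Sigma_n}\varphi^s(I),\\
P_\mu(s)&=h_\mu(\sigma)+\lim_{n\to\infty}\frac1n\int\log\phi^s(A_n)\,d\mu
=\lim_{n\to\infty}\frac1n\int\log\frac{\phi^s(A_n(x))}{\mu[x|n]}\,d\mu(x).
\end{align*}
The singular values of $A_n(x)$ lie in $[\theta_0^n,\theta^n]$ for some constants $0<\theta_0\le\theta<1$. Hence $P$ and $P_\mu$ are continuous and decrease strictly, from a non-negative value to $-\infty$. By definition, $\dim_{\rm S}\F$ is the zero of $P$ and $\dim_{{\rm L},\F}\mu$ is the zero of $P_\mu$. The theorems of Shannon--McMillan--Breiman and Kingman (see \cite{Wa}) give
\begin{equation}\label{e-smb}
\lim_{n\to\infty}\frac1n\log\frac{\phi^s(A_n(x))}{\mu[x|n]}=P_\mu(s)\quad\text{for $\mu$-a.e.~}x.
\end{equation}

\subsection{Local dimensions}
Let $\nu$ be a Borel probability measure on $\R^d$. Denote by $\underline d_\nu(z)$ and $\overline d_\nu(z)$ the lower and upper limits of $\log\nu(B(z,r))/\log r$ as $r\to0$. The measure is \emph{exact dimensional}, of dimension $s$, if both equal $s$ for $\nu$-a.e.~$z$. Let $\cN_n(F)$ be the least number of sets of diameter at most $e^{-n}$ needed to cover $F$, so that $\overline{\dim}_BF=\limsup_n\frac1n\log\cN_n(F)$. We use three standard facts.
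\begin{itemize}
\item[(F1)] If $\underline d_\nu\ge s$ $\nu$-a.e., then the support of $\nu$ has Hausdorff dimension at least $s$ \cite[Proposition 4.9]{Fa03}.
\item[(F2)] If $\liminf_{r\to0}r^{-d}\nu(B(z,r))<\infty$ for $\nu$-a.e.~$z$, then $\nu\ll\Leb_d$ \cite[Theorem 2.12]{Ma}.
\item[(F3)] If $F$ is compact, then $\overline d_\nu(z)\le\overline{\dim}_BF$ for $\nu$-a.e.~$z\in F$.
\end{itemize}
Fact (F3) follows from the Borel--Cantelli lemma, because the points $z\in F$ with $\nu(B(z,e^{-n}))\le e^{-sn}$ have total mass at most $\cN_n(F)e^{-sn}$.

\section{The proof of Theorem \ref{thm-A}}\label{S-3}

\subsection{Upper bounds}
In this subsection $\F$ is an arbitrary $C^1$ IFS. Both upper bounds come from the next proposition.

\begin{pro}\label{pro-up}
Let $0<s<d$ and $\gamma>0$. The following holds for all large $N$. Given a probability vector $(\pi_I)_{I\in\Sigma_N}$, define a continuous function $\Phi:\Sigma\to(-\infty,\infty]$ and compact sets $E_b$, $b\in\R$, by
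\[
\Phi(x)=\gamma N+\log\frac{\phi^s(A_N(x))}{\pi_{x|N}},\qquad
E_b=\Big\{x:\ \sum_{j=0}^{m-1}\Phi(\sigma^{jN}x)\le b\text{ for all }m\ge0\Big\}.
\]
Then $\overline{\dim}_B\Pi(E_b)\le s$ for every $b$.
\end{pro}

\begin{proof}
Let $k=\lfloor s\rfloor$. The \emph{type} of $x\in\Sigma$ is the triple $(I,p,q)$, where $I=x|N$ and $p,q$ are the integers with
\[
e^{-p}\le\alpha_{k+1}(A_N(x))<e^{1-p},\qquad e^{-q}\le\phi^s(A_N(x))<e^{1-q}.
\]
We have $1\le p,q\le cN$, with $c$ independent of $x$ and $N$. Put $C=e(12\sqrt d)^d$, and let $N$ be so large that
\begin{equation}\label{e-N}
C(cN)^2e^{-\gamma N}\le1.
\end{equation}

{\sl Step 1: one iterate.} Since $K$ is compact and the $f_I$ are $C^1$ diffeomorphisms near $K$, there is $r_N\in(0,1)$ such that
\[
|f_I(z')-f_I(z)-D_zf_I(z'-z)|\le\alpha_d(D_zf_I)\,|z'-z|
\]
for all $I\in\Sigma_N$ and $z,z'\in K$ with $|z'-z|\le r_N$. Suppose that $F\subset K$ has diameter at most $r\le r_N$ and contains $\Pi\sigma^Nx$, where $x$ has type $(I,p,q)$. Write $\alpha_j=\alpha_j(A_N(x))$. Then $f_I(F)$ lies in a rectangular box with sides $4\alpha_1r,\dots,4\alpha_dr$. Note that $e^p\alpha_j\ge1$ for $j\le k+1$ and $e^p\alpha_j<e$ for $j\ge k+1$. So the number of cubes of diameter $e^{-p}r$ needed to cover $f_I(F)$ is at most
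\begin{equation}\label{e-cover}
\prod_{j=1}^d\big\lceil4\sqrt d\,e^p\alpha_j\big\rceil
\le(12\sqrt d)^d\prod_{j=1}^k(e^p\alpha_j)
\le(12\sqrt d)^de^{sp}\phi^s(A_N(x))\le Ce^{sp-q}.
\end{equation}

{\sl Step 2: induction on the scale.} Choose $n_0\in\N$ with $e^{cN-n_0}\le r_N$ and put $M=\cN_{n_0}(K)$. It suffices to prove that for every $n\ge0$,
\begin{equation}\label{e-ind}
\cN_n(\Pi(E_b))\le Me^{b+sn}\quad\text{for all }b\in\R.
\end{equation}
This is clear for $n\le n_0$, since $E_b$ is empty when $b<0$ (take $m=0$).

Let $n>n_0$, and assume \eqref{e-ind} for all smaller indices. Let $X$ be the set of points of $E_b$ of a given type $(I,p,q)$, and suppose that $X\neq\emptyset$. Then $\pi_I>0$, and $\Phi\ge b':=\gamma N-q-\log\pi_I$ on $X$. Hence $\sigma^NX\subset E_{b-b'}$. By \eqref{e-ind} for $n-p$, the set $\Pi(\sigma^NX)$ is a union of at most $Me^{b-b'+s(n-p)}$ non-empty sets of diameter at most $e^{p-n}\le r_N$. Apply \eqref{e-cover} to each of them. As $\Pi(X)=f_I(\Pi(\sigma^NX))$, we get
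\[
\cN_n(\Pi(X))\le Me^{b-b'+s(n-p)}\cdot Ce^{sp-q}=Ce^{-\gamma N}\pi_I\cdot Me^{b+sn}.
\]
Summing over all types and using \eqref{e-N} gives \eqref{e-ind} for $n$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm-A}]
Let $\mu$ be ergodic and $\nu=\Pi_*\mu$. We show that
\begin{equation}\label{e-upper}
\overline{\dim}_BK\le\min\{d,\dim_{\rm S}\F\},\qquad
\overline d_\nu\le\min\{d,\dim_{{\rm L},\F}\mu\}\quad\nu\text{-a.e.}
\end{equation}
The bound $d$ is trivial for $K$, and follows from (F3) for $\nu$.

Suppose that $\dim_{\rm S}\F<s<d$. Take $\gamma=-P(s)/2$, and take $\pi_I$ proportional to $\varphi^s(I)$. For large $N$,
\[
\Phi\le\gamma N+\log\sum_{I\in\Sigma_N}\varphi^s(I)<0.
\]
So $E_0=\Sigma$, and Proposition~\ref{pro-up} gives $\overline{\dim}_BK\le s$.

Suppose that $\dim_{{\rm L},\F}\mu<s<d$. Take $\gamma=-P_\mu(s)/2$ and $\pi_I=\mu[I]$. Then $\Phi\in L^1(\mu)$, and $\int\Phi\,d\mu<0$ for large $N$. Apply Birkhoff's theorem to $\sigma^N$, which need not be ergodic. The limit of the averages of $\Phi$ has negative integral, so the sums $\sum_{j<m}\Phi\circ\sigma^{jN}$ tend to $-\infty$ on a set of positive measure. Thus $\mu(E_b)>0$ for some $b$. Since $\sigma$ is ergodic, $\bigcup_n\sigma^{-n}E_b$ has full measure. Hence $\nu$ is carried by the countably many compact sets $f_J(\Pi(E_b))$, where $J$ runs over all words. Each is a Lipschitz image of $\Pi(E_b)$, so its upper box-counting dimension is at most $s$. By (F3), $\overline d_\nu\le s$ $\nu$-a.e.
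\end{proof}

\subsection{Lower bounds}
We now assume the hypotheses of Theorem~\ref{thm-A}. The GTC is used only in the following proposition.

\begin{pro}\label{pro-low}
Let $t_0\in\Omega$, $0<\delta<\delta_0$ and $0<s\le d$. Let $\mu$ be a Borel probability measure on $\Sigma$, not necessarily invariant, such that
\[
G(x):=\sum_{n=0}^\infty\frac{e^{n\psi(\delta)}\mu[x|n]}{\varphi^s_{t_0}(x|n)}<\infty\quad\text{for $\mu$-a.e.~}x.
\]
Then for $\eta$-a.e.~$t\in B(t_0,\delta)$, the measure $\nu_t=\Pi^t_*\mu$ satisfies $\underline d_{\nu_t}\ge s$ $\nu_t$-a.e., and $\nu_t\ll\Leb_d$ if $s=d$.
\end{pro}

\begin{proof}
If $k$ is an integer and $k\le s\le k+1\le d$, then $r^s/\phi^s(T)$ is a weighted geometric mean of $r^k/\phi^k(T)$ and $r^{k+1}/\phi^{k+1}(T)$. Therefore $Z^{t_0}_I(r)\le r^s/\varphi_{t_0}^s(I)$.

Fix $x$ with $G(x)<\infty$. Then $\mu[x|n]\to0$, so $x$ is not an atom. The measure $\eta$ is $\sigma$-finite, since it is locally finite and $\Omega$ is separable. Integrate \eqref{e-gtc}, with $2r$ in place of $r$, against $d\mu(y)$, splitting according to $n=|x\wedge y|$. By Fubini's theorem,
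\[
\int_{B(t_0,\delta)}\nu_t(B(\Pi^tx,r))\,d\eta(t)\le C(t_0,\delta)\,G(x)\,(2r)^s\qquad(r>0).
\]
So the Borel functions $H_j(t,x)=2^{js}\nu_t(B(\Pi^tx,2^{-j}))$ have integrals over $B(t_0,\delta)$ that are bounded in $j$. By monotone convergence and Fatou's lemma,
\[
\sum_{j\ge1}j^{-2}H_j(t,x)<\infty\qquad\text{and}\qquad\liminf_{j\to\infty}H_j(t,x)<\infty
\]
for $\eta$-a.e.~$t\in B(t_0,\delta)$. By Fubini's theorem again, for $\eta$-a.e.~such $t$ both relations hold for $\mu$-a.e.~$x$. The first gives $\underline d_{\nu_t}(\Pi^tx)\ge s$. When $s=d$, the second and (F2) give $\nu_t\ll\Leb_d$.
\end{proof}

For the attractor we need a suitable measure. The next lemma, which holds for any $C^1$ IFS, plays the role of the net measure construction in \cite{Fa88}.

\begin{lem}\label{lem-measure}
If $P(s)>\beta$, then some Borel probability measure $\mu$ on $\Sigma$ satisfies $\mu[I]\le e^{-\beta|I|}\varphi^s(I)$ for all words $I$.
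\end{lem}

\begin{proof}
Put $a(I)=e^{-\beta|I|}\varphi^s(I)$ and $\Gamma_n=\sum_{J\in\Sigma_n}a(J)$. Since $\Gamma_n\to\infty$, there are infinitely many $n$ with $\Gamma_n=\max_{0\le m\le n}\Gamma_m$. For such $n$, take a probability measure $\mu_n$ with $\mu_n[J]=a(J)/\Gamma_n$ for $J\in\Sigma_n$. If $|I|\le n$, submultiplicativity gives
\[
\mu_n[I]\le a(I)\Gamma_{n-|I|}/\Gamma_n\le a(I).
\]
Cylinders are open and closed, so any weak* limit point of the $\mu_n$ will do.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm-A}]
Let $0<s\le d$. For part (i), put $Q_t=P_{\mu,t}$, and call $t$ \emph{$s$-good} if $\Pi^t_*\mu$ satisfies the conclusion of Proposition~\ref{pro-low}. For part (ii), put $Q_t=P_t$, and call $t$ \emph{$s$-good} if $\dim_HK^t\ge s$ and, in case $s=d$, also $\Leb_d(K^t)>0$. In both parts,
\begin{equation}\label{e-local}
Q_{t_0}(s)>\psi(\delta)\quad\Longrightarrow\quad\text{$\eta$-a.e.~$t\in B(t_0,\delta)$ is $s$-good}.
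\end{equation}
In part (i) this is Proposition~\ref{pro-low}, since by \eqref{e-smb} the terms of $G(x)$ decay exponentially for $\mu$-a.e.~$x$. In part (ii), choose $\beta$ with $\psi(\delta)<\beta<P_{t_0}(s)$. For the measure given by Lemma~\ref{lem-measure} the function $G$ is bounded, so the proposition and (F1) apply.

The set $\Omega_{s,\delta}=\{t:Q_t(s)>\psi(\delta)\}$ is a subspace of a separable metric space. It is therefore covered by countably many balls of radius $\delta$ with centres in $\Omega_{s,\delta}$. By \eqref{e-local}, all its points outside an $\eta$-null set are $s$-good. Discard these null sets for all rational $s\in(0,d]$ and $\delta\in(0,\delta_0)$. Since $\psi(\delta)\to0$, every remaining $t$ is $s$-good for all rational $s\in(0,d]$ with $Q_t(s)>0$, that is, for all such $s$ smaller than the zero of $Q_t$. This gives the lower bounds matching \eqref{e-upper}. If the zero exceeds $d$, the choice $s=d$ gives the assertions about $\Leb_d$.
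\end{proof}

\section{Translational families of $C^1$ IFSs}\label{S-4}

Let $\F$ be as in Theorem~\ref{thm-B}. In all three cases $S$ is connected. We first choose $r_0$.

Take $r_0$ so small that the maps $f_i^t=f_i+t_i$ send $S$ into $\interior S$ for $t\in\overline\Delta$. Shrink $U$ to the set of points at distance less than a small $\varepsilon_0$ from $S$. Since $\theta:=\max_i\sup_{z\in U}\|D_zf_i\|<1$, we have $f_i^t(U)\subset U$. As $S$ is compact and connected, any two of its points are joined in $U$ by a path of length at most a constant $L$. Hence $\diam f_I^t(S)\le L\theta^{|I|}$. It follows that $f^t_{x|n}(z)\to\Pi^tx$ uniformly, so
\begin{equation}\label{e-uc}
(t,x)\mapsto\Pi^tx\quad\text{is uniformly continuous on }\overline\Delta\times\Sigma.
\end{equation}
The compact set $K^0$ lies in $\interior S$. After decreasing $r_0$, we may thus assume that for each $x$ the points $\Pi^tx$, $t\in\Delta$, lie in a ball about $\Pi^0x$ that is contained in $S$. The mean value inequality then gives
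\begin{equation}\label{e-lip}
|f_i(\Pi^{t'}x)-f_i(\Pi^tx)|\le\rho_i\,|\Pi^{t'}x-\Pi^tx|\qquad(t,t'\in\Delta,\ x\in\Sigma).
\end{equation}
In case (iii), we also take $r_0$ small enough for every factor. In that case $t$ splits orthogonally into the parameters of the factors, $\Pi^t$ is the tuple of their coding maps, and $A_n^t(x)$ is block diagonal.

The GTC will follow from the next two estimates.

\begin{pro}\label{pro-trans}
There is $\kappa>0$ with the following property. Let $x,y\in\Sigma$ with $x_1\ne y_1$, and put $g(t)=\Pi^tx-\Pi^ty$. Then there is a $d$-dimensional subspace $V\subset\R^{\ell d}$ such that
\[
|g(t')-g(t)|\ge\kappa|t'-t|\quad\text{for all }t,t'\in\Delta\text{ with }t'-t\in V.
\]
\end{pro}

\begin{pro}\label{pro-dist}
For every $\varepsilon>0$ there are $\delta>0$ and $C\ge1$ such that
\[
\big|A_n^{t_0}(\xi)\,(\Pi^t\sigma^nx-\Pi^t\sigma^ny)\big|\le Ce^{\varepsilon n}\,|\Pi^tx-\Pi^ty|
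\]
for all $t,t_0\in\Delta$ with $|t-t_0|\le\delta$, all $n\ge0$, and all $x,y,\xi\in\Sigma$ with $x|n=y|n=\xi|n$.
\end{pro}

Both statements pass to direct products. Indeed, one takes the worst of the constants and the direct sum of the spaces $V$, and adds the squares of the inequalities for the factors. So we need only consider cases (i) and (ii).

\subsection{Proof of Proposition \ref{pro-trans}}
Put $\kappa=1-\max_{i\ne j}(\rho_i+\rho_j)$. Now let $i=x_1$ and $j=y_1$, and set
\[
c_i=1-\rho_i,\qquad c_j=-(1-\rho_j),\qquad c_k=0\quad(k\ne i,j).
\]
Take $V=\{(c_1v,\dots,c_\ell v):v\in\R^d\}$, and suppose that $t'-t=(c_1v,\dots,c_\ell v)$. Let $\lambda=\max_{\xi\in\Sigma}|\Pi^{t'}\xi-\Pi^t\xi|$. If $\xi_1=k$, then $\Pi^t\xi=t_k+f_k(\Pi^t\sigma\xi)$, so \eqref{e-lip} gives
\begin{equation}\label{e-move}
|\Pi^{t'}\xi-\Pi^t\xi-c_kv|\le\rho_k\lambda.
\end{equation}
At a point $\xi$ where the maximum is attained, this yields $\lambda\le(1-\rho_k)|v|+\rho_k\lambda$. Thus $\lambda\le|v|$. Applying \eqref{e-move} to $x$ and to $y$, we conclude that
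\[
|g(t')-g(t)|\ge(2-\rho_i-\rho_j)|v|-(\rho_i+\rho_j)|v|\ge2\kappa|v|\ge\kappa|t'-t|,
\]
as required. \qed

\subsection{Proof of Proposition \ref{pro-dist}}
We proceed in three steps.

{\sl Step 1: difference quotients.} Let $u,v\in S$ and $w\in\R^d$. In case (i), put
\[
\chi(w)=w,\qquad M_i(u,v)=\int_0^1D_{v+a(u-v)}f_i\,da.
\]
This lower triangular matrix is invertible, because each diagonal entry of $D_zf_i$ is non-zero, and so has constant sign on the convex set $S$. In case (ii), put
\[
\chi(w)=|w|,\qquad M_i(u,v)=\frac{|f_i(u)-f_i(v)|}{|u-v|}\quad(u\ne v),\qquad M_i(u,u)=\|D_uf_i\|,
\]
and regard $M_i$ as a $1\times1$ matrix. It is positive because $f_i$ is a diffeomorphism. It is continuous at points $(u,u)$ because $f_i$ is $C^1$ and conformal.

In both cases, $M_i$ is a continuous function on $S\times S$ whose values are invertible lower triangular matrices. The diagonal entries of $M_i(u,u)$ have non-increasing moduli. Moreover $|\chi(w)|=|w|$ and
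\begin{equation}\label{e-secant}
\chi(f_i(u)-f_i(v))=M_i(u,v)\,\chi(u-v),\qquad\chi(D_uf_i\,w)=M_i(u,u)\,\chi(w).
\end{equation}

{\sl Step 2: an adapted norm.} Let $\mathcal T$ be the space of lower triangular matrices of the same size as $M_i$. For $z,u,v\in S$, define a linear operator on $\mathcal T$ by
\[
L_i(z,u,v):\ X\mapsto M_i(z,z)\,X\,M_i(u,v)^{-1}.
\]
We claim that, for a suitable norm on $\mathcal T$, all the operators $L_i(z,z,z)$ have norm less than $e^\varepsilon$.

For $\tau>0$, let $X^\tau$ be the matrix with entries $\tau^{p-q}X_{pq}$. It is the conjugate of $X$ by $\operatorname{diag}(\tau,\tau^2,\dots)$. Put $\|X\|_\tau=\max_{p,q}|X^\tau_{pq}|$, and let $T=M_i(z,z)$. The norm of $X\mapsto TXT^{-1}$ with respect to $\|\cdot\|_\tau$ equals the norm of $Y\mapsto T^\tau Y(T^\tau)^{-1}$ with respect to the maximum-entry norm on $\mathcal T$. As $\tau\to0$, the matrices $T^\tau$ and $(T^\tau)^{-1}$ tend to the diagonal part of $T$ and to its inverse, uniformly in $i$ and $z$. The limiting operator multiplies $Y_{pq}$ by $T_{pp}/T_{qq}$, which has modulus at most $1$ for $p\ge q$. So the claim holds for small $\tau$.

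Fix such a $\tau$. By continuity and compactness, there are $H\ge1$ and $\zeta>0$ such that $\|L_i(z,u,v)\|\le H$ on $S^3$ and
\begin{equation}\label{e-op}
\|L_i(z,u,v)\|\le e^\varepsilon\quad\text{if }|u-z|\le\zeta\text{ and }|v-z|\le\zeta.
\end{equation}

{\sl Step 3: iteration.} For $0\le m\le n$, put
\[
z_m=\Pi^{t_0}\sigma^m\xi,\qquad u_m=\Pi^t\sigma^mx,\qquad v_m=\Pi^t\sigma^my.
\]
The three sequences here share their first $n-m$ symbols. By \eqref{e-uc}, there are $\delta>0$ and $m_0\in\N$, depending only on $\zeta$ and the family, such that $u_m$ and $v_m$ lie within $\zeta$ of $z_m$ whenever $|t-t_0|\le\delta$ and $n-m\ge m_0$.

For $m\ge1$, put $T_m=M_{x_m}(z_m,z_m)$ and $R_m=M_{x_m}(u_m,v_m)$. The matrix
\[
X=T_1\cdots T_nR_n^{-1}\cdots R_1^{-1}
\]
is obtained from the identity by applying the operators $L_{x_m}(z_m,u_m,v_m)$ for $m=n,\dots,1$. All but at most $m_0$ of them satisfy \eqref{e-op}, so $\|X\|_\tau\le H^{m_0}e^{\varepsilon n}$. By equivalence of norms, $\|X\|\le Ce^{\varepsilon n}$ with $C$ depending only on $\varepsilon$ and the family.

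The translations cancel in $u_{m-1}-v_{m-1}=f_{x_m}(u_m)-f_{x_m}(v_m)$, and the chain rule gives $A_n^{t_0}(\xi)=D_{z_1}f_{x_1}\cdots D_{z_n}f_{x_n}$. Hence, by \eqref{e-secant},
\[
\chi\big(A_n^{t_0}(\xi)(u_n-v_n)\big)=T_1\cdots T_n\,\chi(u_n-v_n)=X\,\chi(u_0-v_0).
\]
Taking lengths proves the proposition. \qed

\section{The proof of Theorem \ref{thm-B} and a final remark}\label{S-5}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The family is continuous by \eqref{e-uc}. Let $x\ne y$, and put
\[
I=x\wedge y,\qquad n=|I|,\qquad g(t)=\Pi^t\sigma^nx-\Pi^t\sigma^ny.
\]
Apply Proposition~\ref{pro-trans} to $\sigma^nx$ and $\sigma^ny$. On each slice of $\Delta$ parallel to $V$, the map $g$ has a $\kappa^{-1}$-Lipschitz inverse. By Fubini's theorem, every Borel set $E\subset\R^d$ satisfies
\begin{equation}\label{e-density}
\Leb_{\ell d}\{t\in\Delta:g(t)\in E\}\le(2r_0)^{(\ell-1)d}\kappa^{-d}\Leb_d(E).
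\end{equation}

Given $\varepsilon>0$, take $\delta$ and $C$ from Proposition~\ref{pro-dist}. Fix $t_0\in\Delta$ and $z\in K^{t_0}$. The matrix $T=D_zf_I^{t_0}$ equals $A_n^{t_0}(\xi)$ for some $\xi\in[I]$. So if $t\in\Delta$, $|t-t_0|\le\delta$ and $|\Pi^tx-\Pi^ty|<r$, then $g(t)$ belongs to
\[
E=\{w\in\R^d:\ |Tw|\le Ce^{\varepsilon n}r,\ |w|\le\diam S\}.
\]
For each $k\in\{0,\dots,d\}$, the set $E$ lies in a box whose first $k$ sides are $2Ce^{\varepsilon n}r/\alpha_j(T)$, $j\le k$, and whose other sides are $2\diam S$. By \eqref{e-density},
\[
\Leb_{\ell d}\{t\in\Delta:|t-t_0|\le\delta,\ |\Pi^tx-\Pi^ty|<r\}\le C'e^{d\varepsilon n}\frac{r^k}{\phi^k(T)},
\]
where $C'$ depends only on $\varepsilon$ and the family. Taking the infimum over $k$ and $z$ turns the right-hand side into $C'e^{d\varepsilon n}Z_I^{t_0}(r)$.

This estimate remains true when $\delta$ is decreased. Choose $\delta_0>\delta_1>\cdots$, tending to $0$, so that $\delta_j$ is admissible for $\varepsilon=2^{-j}$. Then \eqref{e-gtc} holds with $\psi=2^{-j}d$ on $[\delta_{j+1},\delta_j)$.
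\end{proof}

\begin{rem}
The triangular or conformal structure was used only in Proposition~\ref{pro-dist}. Thus the conclusions of Theorem~\ref{thm-B} hold for every $C^1$ IFS that maps a compact connected set into its interior, satisfies \eqref{e-norm}, and obeys the estimate of that proposition. Feng and Simon ask whether the dimension formula holds for almost all small translations under \eqref{e-norm} alone \cite[Question 1]{FS2}. The argument above does not settle this.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} B. B\'ar\'any and A. K\"aenm\"aki, Dimension of planar non-conformal attractors with triangular derivative matrices. arXiv:2308.09590.

\bibitem{DO} A. Douady and J. Oesterl\'e, Dimension de Hausdorff des attracteurs. \emph{C. R. Acad. Sci. Paris S\'er. A} 290 (1980), 1135--1138.

\bibitem{Fa88} K. J. Falconer, The Hausdorff dimension of self-affine fractals. \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 339--350.

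\bibitem{Fa94} K. J. Falconer, Bounded distortion and dimension for non-conformal repellers. \emph{Math. Proc. Cambridge Philos. Soc.} 115 (1994), 315--334.

\bibitem{Fa03} K. J. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed. Wiley, 2003.

\bibitem{FLM} D.-J. Feng, C.-H. Lo and C.-Y. Ma, Dimensions of projected sets and measures on typical self-affine sets. arXiv:2209.00228.

\bibitem{FS1} D.-J. Feng and K. Simon, Dimension estimates for $C^1$ iterated function systems and repellers. Part I. \emph{Ergodic Theory Dynam. Systems} 43 (2023). arXiv:2007.15320.

\bibitem{FS2} D.-J. Feng and K. Simon, Dimension estimates for $C^1$ iterated function systems and repellers. Part II. \emph{Ergodic Theory Dynam. Systems} 42 (2022). arXiv:2106.14393.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}. Cambridge University Press, 1985.

\bibitem{JPS} T. Jordan, M. Pollicott and K. Simon, Hausdorff dimension for randomly perturbed self affine attractors. \emph{Comm. Math. Phys.} 270 (2007), 519--544.

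\bibitem{KT} K. Kamalutdinov and A. Tetenov, Twofold Cantor sets in $\R$. \emph{Sib. \`Elektron. Mat. Izv.} 15 (2018), 801--814.

\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs. arXiv:2608.30744.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{PS} Y. Peres and B. Solomyak, Absolute continuity of Bernoulli convolutions, a simple proof. \emph{Math. Res. Lett.} 3 (1996), 231--239.

\bibitem{So98} B. Solomyak, Measure and dimension for some fractal families. \emph{Math. Proc. Cambridge Philos. Soc.} 124 (1998), 531--546.

\bibitem{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}. Springer, 1982.

\bibitem{Wu} Y.-F. Wu, Upper box dimension of inhomogeneous attractors of $C^1$ iterated function systems. arXiv:2610.07950.

\bibitem{Zh97} Y. Zhang, Dynamical upper bounds for Hausdorff dimension of invariant sets. \emph{Ergodic Theory Dynam. Systems} 17 (1997), 739--756.

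\end{thebibliography}
\end{document}
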